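\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\p}{\mathsf p}
\newcommand{\dg}{\mathsf d}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title{Full tilting modules on tensor space\\ for generalised blob algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to give the generalised blob algebra of each
level $\ell$ a representation on tensor space which is defined over the
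universal ground ring, and which becomes a full tilting module in every
quasihereditary specialisation, whatever the characteristic.

The blob algebra \cite{MS} is the case $\ell=2$. Martin and Woodcock
\cite{MW} found two actions $\rho,\rho'$ of it on $(k^2)^{\otimes 2n}$, and
Martin and Ryom-Hansen \cite{MR} proved that $\rho$ is full tilting. Among the
problems they left open were to decide the same question for $\rho'$, and to
find a counterpart of $\rho$ for the algebras of higher level introduced in
\cite{MW}. Even a faithful tensor representation of these algebras is asked
for in \cite{Ma}.

Since then Reeves \cite{Re} has adapted the argument of \cite{MR} to the
symplectic blob algebra, and Hazi, Martin and Parker \cite{HMP} have
constructed the indecomposable tilting modules for $\ell=2$ in characteristic
zero. In higher level there are cellular bases \cite{LR,Bo}, and Lacabanne and
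Vaz \cite{LV} have a Schur--Weyl duality for generic parameters on the tensor
product of a Verma module with $V^{\otimes n}$. Tilting modules over a ground
ring exist for abstract reasons \cite{Ro}, but that construction gives no
tensor structure. As far as we know, no full tilting tensor space has been
given for any $\ell\geq3$.

Our module is $M\otimes V^{\otimes n}$. Here $V$ has rank $\ell$, the Hecke
generators act by the usual $R$-matrix, and the remaining generator acts on
$M\otimes V$ alone. The boundary space $M$ is the equivariant $K$-theory of
Laumon's spaces of flags of sheaves on $\PP^1$ \cite{La}. It has infinite
rank, which cannot in general be avoided (see section~\ref{disc}), but the
tensor space is a direct sum of `permutation modules' of finite rank.
Finitely many of these already form a full tilting module. Each is the
$K$-theory of a smooth projective variety, so that it is selfdual by
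Poincar\'e duality, and its standard filtration comes from Schubert cells.

Several of our tools are borrowed. The realisation of Hecke algebras in
$K$-theory is due to Kazhdan, Lusztig and Ginzburg \cite{CG}. Cautis and
Kamnitzer \cite{CK} studied the varieties $Y$ and $Z$ used below, mostly over
$\C(q)$, and related them to cyclotomic Hecke algebras;
section~\ref{small} contains an integral version of this. Lemma~\ref{one} is a
$K$-theoretic form of the projectivisation formula of Jiang and Leung
\cite{JL}. We were guided by the role of opposite Schubert varieties in
\cite{BY}. Laumon spaces are also connected with tilting modules for
$\mathfrak{gl}_\ell$ \cite{FK,Sh}, though we make no use of this.

We first treat a smaller tensor space, which is always faithful but not in
general full (section~\ref{small}). The main case occupies
section~\ref{main}. In section~\ref{prime} we show, by a separate and
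elementary argument, that $\rho'$ is full tilting.

\subsection{Preliminaries}

Fix $\ell\geq2$. Let $R=\Z[q^{\pm1},Q_1^{\pm1},\dots,Q_\ell^{\pm1}]$, with
fraction field $\F$, and put $P(z)=\prod_j(z-Q_j)$. (Our $q$ is the square of
the $q$ of \cite{MR}.) The Ariki--Koike algebra $H_n$ is generated over $R$
by $X_1,T_1,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
\[
(T_i-q)(T_i+1)=0,\qquad P(X_1)=0 .
\]
Put $X_{i+1}=q^{-1}T_iX_iT_i$ and $U_i=q-T_i$, and let $*$ be the
anti-involution fixing the generators.

Let $\Lambda_n$ be the set of $\mu\in\Z_{\geq0}^\ell$ with sum $|\mu|=n$.
Write $\mu^+$ for the decreasing rearrangement of $\mu$, and
$\trianglelefteq$ for the dominance order. For a word
$w\in\{1,\dots,\ell\}^n$ put $x_i=x_i(w)=q^aQ_{w_i}$, where $a$ is the number
of $j<i$ with $w_j=w_i$. The $\F$-valued functions on words of content $\mu$
form an $H_n$-module $\Delta_\F(\mu)$, with
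\begin{equation}\label{DL}
(X_if)(w)=x_if(w),\qquad
(U_if)(w)=\frac{x_{i+1}-qx_i}{x_{i+1}-x_i}\,\bigl(f(w)-f(s_iw)\bigr).
\end{equation}
This is the seminormal representation \cite{AK} of the multipartition with
rows $(\mu_1),\dots,(\mu_\ell)$. The \emph{generalised blob algebra} $b_n$ is
the image of $H_n$ in $\prod_{\mu\in\Lambda_n}\End\Delta_\F(\mu)$. A
\emph{specialisation} is a homomorphism from $R$ to a field $k$, and we write
$b_n^k=k\otimes_Rb_n$.

This is an integral form of the algebra of \cite{MW}, in the following sense.
Suppose that in $k$ we have $q\neq-1$ and
\begin{equation}\label{adj}
Q_i\neq Q_j,\qquad Q_i\neq qQ_j\qquad(i\neq j).
\end{equation}
Martin and Woodcock then factor $H_n^k$ by the idempotents of $H_2^k$ which
belong to the characters $T_1\mapsto-1$, $X_1\mapsto Q_j$ (up to the
convention exchanging rows and columns). The polynomial expression
$U_1\bigl(P(X_1)-P(X_2)\bigr)/(X_1-X_2)$ is nonzero on these characters and
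zero on every $\Delta_\F(\mu)$. So their algebra maps onto $b_n^k$. We shall
see that $b_n$ is free of rank $\sum_\mu\binom n\mu^2$, so the two agree
whenever theirs has this dimension. That is so for $\ell=2$, where both are
the blob algebra. By the cellular basis of \cite{LR} (see also \cite{Bo}) it
is also so when $q$ is a root of unity and $Q_j=q^{\kappa_j}$, with $\kappa$
strongly adjacency-free in the sense of that paper.

We shall also see that $b_n$ is cellular, with cell modules $\Delta(\mu)$ for
$\mu\in\Lambda_n$, and that $b_n^k$ is quasihereditary whenever (\ref{adj})
holds. We write $T(\mu)$ for the indecomposable tilting modules. Let $V$ be
the free $R$-module on $v_1,\dots,v_\ell$, with $v_j$ in degree
$\epsilon_j\in\Z^\ell$, and define an operator on $V\otimes V$ by
\begin{equation}\label{R}
v_a\otimes v_b\mapsto
\begin{cases}
q\,v_b\otimes v_a& a\leq b,\\
v_b\otimes v_a+(q-1)\,v_a\otimes v_b& a>b.
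\end{cases}
\end{equation}

\begin{theo}\label{thm}
There are a $\Z^\ell$-graded free $R$-module $M$, with components of finite
rank, and a degree-preserving endomorphism $\mathsf K$ of $M\otimes V$, such
that the following hold for all $n$.
\begin{enumerate}
\item[(i)] The algebra $b_n$ acts on $M\otimes V^{\otimes n}$, with $X_1$
acting as $\mathsf K\otimes1$, and $T_i$ acting by (\ref{R}) on the $i$th and
$(i+1)$th copies of $V$. Write $M_n(\lambda)$ for the component of degree
$\lambda$.
\item[(ii)] In every quasihereditary specialisation each $M_n(\lambda)$ is a
tilting module, and $T(\mu)$ is a direct summand of $M_n(\mu^+)$ for every
$\mu\in\Lambda_n$. Thus $M\otimes V^{\otimes n}$ is full tilting, as is its
finite dimensional summand $\bigoplus_{\lambda=\lambda^+\in\Lambda_n}M_n(\lambda)$.
\item[(iii)] The standard multiplicities are given by
\[
\sum_\lambda\bigl(M_n(\lambda):\Delta(\nu)\bigr)z^\lambda
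=\sum_{\sigma\in\mathfrak S_\ell}z^{\sigma\nu}\prod_{i<j}(1-z_j/z_i)^{-2}.
\]
\end{enumerate}
\end{theo}

All varieties will be complex, with an action of $\TT=(\C^*)^{\ell+1}$. We
write $K(W)$ for the Grothendieck group of equivariant coherent sheaves on
$W$, so that $K(\mathrm{pt})=R$. Call $W$ \emph{paved} if it has a filtration
by closed stable subvarieties whose successive differences (cells) are linear
representations of $\TT$. We use the following standard facts
\cite[Chapter 5]{CG}.
\begin{enumerate}
\item[(K1)] If $W$ is paved, the closures of its cells give a basis of $K(W)$,
and $K(W\times S)=K(W)\otimes_RK(S)$ for every $S$.
\item[(K2)] Direct image from the fixed locus is an isomorphism after
tensoring with $\F$.
\item[(K3)] Let $W$ be smooth and projective with finitely many fixed points.
It is paved by the attracting sets of any generic cocharacter \cite{BB}. A
class is determined by its restrictions to the fixed points, and we regard it
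as a function on them. The pairing
\[
\langle f,g\rangle=\chi(W,f\otimes g)=\sum_{m\in W^\TT}f(m)g(m)/\eu(m)
\]
is perfect over $R$ (apply (K1) to the diagonal). Here
$\eu(m)=\prod(1-\tau)$ over the cotangent weights $\tau$ at $m$.
\end{enumerate}

\section{The representations}\label{reps}

Let $t$ be the coordinate on $\PP^1$ and let
$E=\bigoplus_{j=1}^\ell\mathcal Oe_j$. The torus acts so that $t^ae_j$ has
weight $q^aQ_j$. A \emph{string} is a sequence of letters $\p$ and $[a]$, with
$a\in\Z$. For a string $\mathbf u=u_1\cdots u_N$ let $\MM(\mathbf u)$ be the
projective scheme of chains of sheaves
\[
E=E_0\supset E_1\supset\dots\supset E_N
\]
in which $G_i=E_{i-1}/E_i$ is the skyscraper sheaf $\C_0$ at $t=0$ if
$u_i=\p$, and has rank one and degree $-a$ if $u_i=[a]$. Put $G_{N+1}=E_N$ and
$K(\mathbf u)=K(\MM(\mathbf u))$. The fixed points are the \emph{monomial}
chains, in which each $E_i$ is a sum of some of the sheaves
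$\mathcal O(-a\cdot0-b\cdot\infty)e_j$. They are finite in number.

\begin{lem}\label{smooth}
If nonempty, $\MM(\mathbf u)$ is smooth of pure dimension
$\ell^2-\sum_{i\leq j}\chi(G_i,G_j)-\#\{i:u_i=\p\}$, where $\chi$ is the
Euler form.
\end{lem}

\begin{proof}
This is Laumon's argument. Consider the stack of all filtered sheaves with
subquotients of the prescribed types. The stack of choices for $G_i$ is
smooth. Its dimension is $-\chi(G_i,G_i)$, less one if $u_i=\p$. Since
$\mathrm{Ext}^2$ vanishes on a curve, the map recording the $G_i$ is an
iterated vector bundle stack, of relative dimension
$-\sum_{i<j}\chi(G_i,G_j)$. The locus where the whole sheaf is trivial is
open, and is $[\MM(\mathbf u)/GL_\ell]$.
\end{proof}

For $\lambda\in\Z^\ell$ with $|\lambda|=n$ we now \emph{define}
\[
M_n(\lambda)=K\bigl(\p^n[\lambda_1]\cdots[\lambda_\ell]\bigr),\qquad
M=\bigoplus_{|\lambda|=0}M_0(\lambda).
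\]
The identification with the components of $M\otimes V^{\otimes n}$ is made in
section~\ref{ind}.

To describe the action put $Y=\MM(\p^n)$, an iterated
$\PP^{\ell-1}$-bundle. Let $\Gr$ be the variety of subsheaves $L\subset E$
such that $E/L$ has length $n$ and is supported at $0$. Its fixed points are
the $L_\mu=\bigoplus_j\mathcal O(-\mu_j\cdot0)e_j$ for $\mu\in\Lambda_n$. The
sheaf $E_n$ gives a map $Y\to\Gr$, and for any equivariant map $S\to\Gr$ we
write $Y_S=Y\times_\Gr S$. For example
$\MM(\p^n[\lambda_1]\cdots[\lambda_\ell])=Y_S$, where $S$ parametrises the
chains $E_n\supset\dots\supset E_{n+\ell}$.

Let $X_i$ act on $K(Y_S)$ by tensoring with the line bundle $G_i$.
Multiplication by $t$ is a map of line bundles $qG_i\to G_{i+1}$ on $Y$, and
it vanishes on a divisor $\iota:D_i\to Y$. Forgetting $E_i$ makes $D_i$ a
$\PP^1$-bundle $\pi:D_i\to\overline D_i$ over $\Gr$. After base change to $S$,
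put
\[
U_i=-\iota_*\,X_{i+1}\,\pi^*\pi_*\,X_i^{-1}\,\iota^!,
\]
where $\iota^!$ is tensor product with the complex $qG_iG_{i+1}^{-1}\to\mathcal O$.
These operators commute with proper direct image and open restriction in $S$,
and with tensoring by vector bundles on $S$.

Suppose that $Y_S=\MM(\mathbf u)$, where $\mathbf u$ begins with $\p^n$. The
proof of Lemma~\ref{smooth}, with $\C_0^{\oplus2}$ as a subquotient, shows
that $D_i$ pulls back to a smooth divisor. A fixed point consists of a word
$w$ and a monomial chain below $E_n$. The value of $[\mathcal O_{D_i}]$ there
is $1-qx_i/x_{i+1}$, and on $D_i$ we have
\[
\pi^*\pi_*(X_i^{-1}f)=\bigl(f(w)-f(s_iw)\bigr)/(x_i-x_{i+1}).
\]
So the operators are given by (\ref{DL}). The bundle $G_iG_{i+1}$ comes from
$\overline D_i$, so by the projection formula $U_i$, like $X_i$, is
selfadjoint for the pairing of (K3).

Let $F_\mu\subset Y$ be the fibre over $L_\mu$, and put
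$\Delta(\mu)=K(F_\mu)$. By (K2), $\F\otimes\Delta(\mu)$ is the submodule
$\Delta_\F(\mu)$ of $\F\otimes K(Y)$. Again by (K2), if $S$ has finitely many
fixed points then $\F\otimes K(Y_S)$ is a direct sum of modules
$\Delta_\F(\mu)$, one for each fixed point of $S$ over $L_\mu$. So $K(Y_S)$ is
a $b_n$-module as soon as it is torsion-free. In particular $K(Y)$ and the
$M_n(\lambda)$ are $b_n$-modules, and they are \emph{selfdual} with respect
to $*$.

\section{A faithful tensor space}\label{small}

\subsection{Standard filtrations}

We begin with a version of Spaltenstein's paving \cite{Sp}.

\begin{lem}\label{pave}
The variety $F_\mu$ is paved, and $K(F_\mu)\to K(Y)$ is split injective over
$R$.
\end{lem}

\begin{proof}
Use induction on $n$. Renumber so that $\mu=\mu^+$; then the lower triangular
matrices in $GL_\ell$ stabilise $L_\mu$. Their orbits on the space
$\PP^{\ell-1}$ of choices for $E_1$ are cells $C_j\ni L_{\epsilon_j}$. On each
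$C_j$ a unipotent subgroup normalised by $\TT$ acts simply transitively. So
over $C_j$ the pair $(Y,F_\mu)$ is $C_j\times(Y',F'_{\mu-\epsilon_j})$. Here
the primes denote the varieties for $n-1$ with $Q_j$ replaced by $qQ_j$, and
the second is empty if $\mu_j=0$. Hence $F_\mu$ is paved, and the map is
split injective on each section of the filtration by $j$.
\end{proof}

Choose a Borel subgroup of $GL_\ell$ containing the diagonal matrices, and let
$I\subset GL_\ell(\C[[t]])$ be its preimage. We recall the usual properties of
the Schubert cells $\Gr_\mu=I\cdot L_\mu$. They pave $\Gr$, and they are the
attracting sets of a suitable generic cocharacter. A unipotent subgroup of $I$
normalised by $\TT$ acts simply transitively on $\Gr_\mu$. Finally
$\Gr_\nu\subset\overline{\Gr}_\mu$ implies $\nu^+\trianglelefteq\mu^+$.

Call a total order on $\Lambda_n$ \emph{admissible} if it refines the closure
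order for some choice of $I$, and if $\nu<\mu$ whenever
$\nu^+\vartriangleleft\mu^+$. Given $\mu$, we can choose $I$ so that $\Gr_\mu$
is closed in $GL_\ell(\C[[t]])\cdot L_\mu$. So \emph{there is an admissible
order in which $\mu$ precedes all its other rearrangements.}

Fix an admissible order, and write $S_\mu$ and $S_{\leq\mu}$ for the preimages
in $S$ of $\Gr_\mu$ and $\bigcup_{\nu\leq\mu}\Gr_\nu$.

\begin{pr}\label{filt}
Suppose that $Y_S$ is smooth and projective with finitely many fixed points,
or that $S=Y$. Then $K(Y_S)$ is free over $R$. The $K(Y_{S_{\leq\mu}})$ form a
filtration of it by submodules, with $R$-free sections
$\Delta(\mu)\otimes_RK(S_\mu)$. The $R$-module $K(S_\mu)$ is projective, and
its rank is the number of fixed points of $S$ over $L_\mu$.
\end{pr}

\begin{proof}
The simply transitive subgroup gives an equivariant isomorphism
$Y_{\Gr_\mu}\cong F_\mu\times\Gr_\mu$, which respects the $G_i$ and the $D_i$.
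Hence $Y_{S_\mu}\cong F_\mu\times S_\mu$. By Lemma~\ref{pave} and (K1),
$K(Y_{S_\mu})=\Delta(\mu)\otimes K(S_\mu)$, with the operators acting on the
first factor.

The variety $Y_{S_\mu}$ is paved. In the first case it is a union of
attracting sets in $Y_S$, and in the second it is
$F_\mu\times F_\mu\times\Gr_\mu$. So $K(Y_{S_\mu})$ is free, and its
summand $K(S_\mu)$ is projective, with the stated rank by (K2). In the exact
sequence
\[
K(Y_{S_{<\mu}})\to K(Y_{S_{\leq\mu}})\to K(Y_{S_\mu})\to0
\]
the first map is injective over $\F$, by (K2), and its source is free by
induction. So it is injective, and the middle term is free.
\end{proof}

\subsection{Cellularity and quasiheredity}

Put $Z=Y\times_\Gr Y$, with the operators acting through the first factor, and
let $\dg\in K(Z)$ be the class of the diagonal. The compatibilities noted in
section~\ref{reps} give
\begin{equation}\label{conv}
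hf=\mathrm{pr}_{1*}(h\dg\otimes\mathrm{pr}_2^*f)\qquad(h\in b_n,\ f\in K(Y)).
\end{equation}

\begin{pr}\label{cell}
The map $h\mapsto h\dg$ is an isomorphism $b_n\to K(Z)$. The algebra $b_n$ is
free of rank $\sum_\mu\binom n\mu^2$, and is cellular with involution $*$ and
cell modules $\Delta(\mu)$, for any admissible order.
\end{pr}

\begin{proof}
The map is injective by (\ref{conv}), since
$\F\otimes K(Y)=\bigoplus_\mu\Delta_\F(\mu)$ is faithful.

For surjectivity we follow \cite[\S7.6]{CG}. For $\sigma\in\mathfrak S_n$ let
$Z_\sigma$ be the locus where the two flags in $E/E_n$ have relative position
$\sigma$. Choose a basis of $E/E_n$ adapted to both flags, and record the
matrix of $t$ and the images of the $e_j$. This presents $Z_\sigma$ as the
quotient of an open subset of a vector space by an intersection of two Borel
subgroups of $GL_n$. So $K(Z_\sigma)$ is spanned by Laurent monomials in the
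$X_i$. It is therefore enough to find, for each $\sigma$, an element of
$b_n\dg$ which is supported on $\bigcup_{\tau\leq\sigma}Z_\tau$ and restricts
to a unit multiple of such a monomial on $Z_\sigma$.

For $\sigma=1$ take $\dg$. Suppose that $c$ serves for $\sigma$, and that
$s_i\sigma>\sigma$. Then the $(i,i+1)$ entry of $t$ is a coordinate on the
vector space, so $D_i$ cuts $Z_\sigma$ in a smooth divisor $D$. The map $\pi$
embeds $D$, and $\pi^{-1}\pi(D)=D\sqcup Z_{s_i\sigma}$. So $U_ic$ serves for
$s_i\sigma$.

By (\ref{conv}) and selfadjointness, exchanging the two factors of $Z$ induces
$*$. The left ideals $J_{\leq\mu}$ given by Proposition~\ref{filt} are stable
under this exchange, so they are two-sided. We have
$J_{\leq\mu}/J_{<\mu}=\Delta(\mu)\otimes\Delta(\mu)$, with $b_n$ acting on the
first factor. Hence the classes of the closures of $C\times C'\times\Gr_\mu$,
for cells $C,C'$ of $F_\mu$, form a cellular basis in the sense of \cite{GL}.
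\end{proof}

If a cellular algebra over a field is quasihereditary, then each of its cell
chains is a heredity chain \cite{KX}. So in a quasihereditary specialisation
the $\Delta(\mu)$ are the standard modules, for the reverse of any admissible
order, and their duals are the costandard modules $\nabla(\mu)$. In
particular \emph{a selfdual module with a standard filtration is tilting}. The
tilting modules do not depend on the order.

\begin{lem}
If (\ref{adj}) holds in $k$, then $b_n^k$ is quasihereditary.
\end{lem}

\begin{proof}
The composition factors of $\Delta(\mu)$, other than its head $L(\mu)$ when
the cell form is nonzero, are heads of cell modules $\Delta(\nu)$ with
$\nu>\mu$. To see that every cell form is nonzero, it therefore suffices to
find a joint eigenvalue of the $X_i$ on $\Delta(\mu)$ which occurs in no such
$\Delta(\nu)$.

Put $C_j=\{i:\mu_i\geq j\}$, and let $w$ be the word listing $C_1$, then
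$C_2$, and so on. The eigenvalues in its $j$th block are the $q^{j-1}Q_i$ with
$i\in C_j$. Suppose that a word $w'$ of content $\nu$ has the same eigenvalues
in $k$. No letter is repeated within a block of $w'$, for this would give two
eigenvalues in that block with ratio $q$. So the blocks of $w'$ are sets $C'_j$
with $|C_j'|=|C_j|$. The sum of the $r$ largest $\nu_i$ is thus at most
$\sum_j\min(r,|C_j|)$, which says that $\nu^+\trianglelefteq\mu^+$. Equality
forces the $C'_j$ to be nested. In that case the $j$th block has eigenvalues
$q^{j-1}Q_i$ with $i\in C'_j$, so that $C_j'=C_j$ and $\nu=\mu$. In either
case $\nu\leq\mu$.
\end{proof}

By the projective bundle theorem, $K(Y)$ has the basis
$X_1^{a_1}\cdots X_n^{a_n}$ with $0\leq a_i<\ell$, so it is an $n$th tensor
power. The operator $X_1$ acts on the first factor by the companion matrix of
$P$. Formula (\ref{DL}) preserves the span of the $X_i^aX_{i+1}^b$ with
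$0\leq a,b<\ell$, so $T_i$ acts on factors $i$ and $i+1$ only. Its matrix is
the Cremmer--Gervais $R$-matrix (see \cite{Jo}). A degenerate analogue of this
module appears in \cite{BK}.

\begin{pr}
The tensor space $K(Y)$, of rank $\ell^n$, is faithful in every
specialisation. In quasihereditary specialisations it is tilting, and each
$\Delta(\mu)$ occurs in it once.
\end{pr}

\begin{proof}
The second assertion is Proposition~\ref{filt} for $S=\Gr$, together with
selfduality. For the first, take $0\neq h\in b_n^k$, and let $\mu$ be least
with $h\in k\otimes J_{\leq\mu}$. Write $\sum_ay_a\otimes y'_a$ for the image
of $h$ in $k\otimes\Delta(\mu)\otimes\Delta(\mu)$, with the $y_a$ linearly
independent and the $y_a'$ nonzero. By (\ref{conv}), $hf$ lies in the $\mu$th
term of the filtration of $k\otimes K(Y)$. Its image in the $\mu$th section is
$\sum_a\langle y'_a,f\rangle\,y_a$. By Lemma~\ref{pave} and (K3) this is
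nonzero for some $f$.
\end{proof}

\section{The full tilting module}\label{main}

\subsection{Multiplicities and fullness}

We prove parts (ii) and (iii) of Theorem~\ref{thm} for the modules
$M_n(\lambda)$ of section~\ref{reps}. By Lemma~\ref{smooth} and
Proposition~\ref{filt} they have standard filtrations in every quasihereditary
specialisation. Being selfdual, they are tilting.

The multiplicity of $\Delta(\nu)$ is the number of monomial chains
$L_\nu=E_n\supset\dots\supset E_{n+\ell}=0$ of the prescribed degrees. To give
such a chain we first choose the order in which the $\ell$ summands of $L_\nu$
are dropped. This contributes $\sum_\sigma z^{\sigma\nu}$. Then, for each
$i<j$, the summand which is dropped at step $j$ may acquire any number of
further zeros at $0$ and at $\infty$ in step $i$. Each zero lowers $\lambda_i$
by one and raises $\lambda_j$ by one. This proves (iii).

Now fix $\mu\in\Lambda_n$. By (iii), $\Delta(\mu)$ occurs in $M_n(\mu^+)$, and
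any $\Delta(\nu)$ which occurs there has $\nu^+\trianglerighteq\mu^+$. Take an
admissible order in which $\mu$ precedes its other rearrangements. The first
nonzero term of the filtration is then a sum of copies of $\Delta(\mu)$. So
there is an embedding $\Delta(\mu)\to M_n(\mu^+)$ whose cokernel has a standard
filtration. The same is true of $T(\mu)$ \cite[A4]{Do}.

Since $\mathrm{Ext}^1$ vanishes from modules with standard filtrations to
tilting modules, the identity of $\Delta(\mu)$ extends to maps
$T(\mu)\to M_n(\mu^+)\to T(\mu)$. The composite is not nilpotent, so it is an
automorphism of the indecomposable module $T(\mu)$. This proves (ii).

\subsection{The main induction}\label{ind}

It remains to find the tensor structure.

\medskip\noindent{\bf Example.} Let $\ell=2$. For $d\geq0$ the space
$\MM([-d][d])$ parametrises subsheaves $\mathcal O(-d)\subset\mathcal O^2$,
and is $\PP^{2d+1}$. So $M=\bigoplus_{d\geq0}K(\PP^{2d+1})$. The space
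$\MM(\p[0][1])$ is the blow-up of $\PP^3$ along the line of sections vanishing
at $0$. Accordingly
\[
M_1(0,1)\cong K(\PP^3)\oplus K(\PP^1)
=M_0(-1,1)\otimes v_1\ \oplus\ M_0(0,0)\otimes v_2 .
\]

\medskip
In general we move the letters $\p$ to the right, one place at a time. For any
strings $\mathbf u,\mathbf v$ put
\[
\MM=\MM(\mathbf u[a-1]\mathbf v),\qquad
\MM^+=\MM(\mathbf u\,\p[a]\,\mathbf v),\qquad
\MM^-=\MM(\mathbf u\,[a]\p\,\mathbf v).
\]
Both $\MM^\pm$ map to $\MM$ by forgetting one sheaf.

On $\MM$ the letter $[a-1]$ is the quotient of two consecutive members of the
chain. Their fibres at $0$ give a map $\theta:B\to A$ of vector bundles, of
ranks $r-1$ and $r$, say. Then $\MM^+$ is the scheme of quotient lines of $A$
which kill $\theta(B)$. Similarly $\MM^-$ is the scheme of lines in $B$ killed
by $\theta$, the line being $t$ times the new subquotient $\C_0$. So $\MM^+$
is the zero scheme of a section of a bundle of rank $r-1$ on a
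$\PP^{r-1}$-bundle over $\MM$. Likewise $\MM^-$ is the zero scheme of a section
of a bundle of rank $r$ on a $\PP^{r-2}$-bundle. By Lemma~\ref{smooth} they are
smooth, of dimensions $\dim\MM$ and $\dim\MM-2$. Hence both sections are
transversal.

At a fixed point $m$ of $\MM$ the weights $\xi$ of $A$ are distinct, and so are
the weights $\eta$ of $B$. The map $\theta$ is an isomorphism on each weight
space which they have in common. Put
\[
\phi(z)=\prod_\xi(z-\xi)\Big/\prod_\eta(z-\eta).
\]
The fixed points of $\MM^+$ over $m$ correspond to the zeros $x$ of $\phi$, and
those of $\MM^-$ to its poles $y$. All of these are simple, and there is one
more zero than there are poles. Write $c_y=\Res_{z=y}\phi$, and define
\[
(\alpha f)(m,x)=f(m),\qquad
(\beta g)(m,x)=\sum_y\frac{c_y\,g(m,y)}{x-y}.
\]

\begin{lem}\label{one}
These formulas define an isomorphism
$(\alpha,\beta):K(\MM)\oplus K(\MM^-)\to K(\MM^+)$.
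\end{lem}

\begin{proof}
The map $\alpha$ is inverse image. To see that $\beta$ is defined over $R$,
consider the bundle of lines $N\subset B$ over $\MM^+$. Let $A'\subset A$ be the
kernel of the tautological quotient. Then $\theta$ gives a section of
$\Hom(N,A')$ with zero locus $\MM^+\times_\MM\MM^-$. Tensor its Koszul complex
with the inverse image of $g$, and take the direct image on $\MM^+$. By
localisation the result has value
\[
\sum_yg(m,y)\,\frac{\prod_{\xi\neq x}(1-y/\xi)}{\prod_{\eta\neq y}(1-y/\eta)}
=\sum_y\frac{x\det B}{y\det A}\cdot\frac{c_y\,g(m,y)}{x-y}
\]
at $(m,x)$. Since $x,y,\det A,\det B$ are the values of line bundles, $\beta$
maps $K(\MM^-)$ to $K(\MM^+)$.

Transversality gives
\begin{align*}
\frac{\eu(m)}{\eu(m,x)}
&=\frac{\prod_\eta(1-\eta/x)}{\prod_{\xi\neq x}(1-\xi/x)}=\Res_{z=x}\phi^{-1},\\
\frac{\eu(m)}{\eu(m,y)}
&=\frac{\prod_\xi(1-y/\xi)}{\prod_{\eta\neq y}(1-y/\eta)}
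=\frac{\det B}{y\det A}\,c_y .
\end{align*}
Now $\phi^{-1}\sim1/z$ at infinity. By the residue theorem, the sums over the
zeros $x$ of the residues of
\[
\phi^{-1},\qquad\frac{\phi^{-1}}{z-y},\qquad\frac{\phi^{-1}}{(z-y)(z-y')}
\]
are $1$, $0$ and $-\delta_{yy'}/c_y$ respectively. Therefore
\[
\langle\alpha f,\alpha f'\rangle=\langle f,f'\rangle,\qquad
\langle\alpha f,\beta g\rangle=0,\qquad
\langle\beta g,\beta g'\rangle=-\langle\mathcal Ng,g'\rangle,
\]
where $\mathcal N$ is the line bundle $N\otimes\det A\otimes\det B^{-1}$. By
(K3), the image under $(\alpha,\beta)$ of a basis has a Gram matrix which is
invertible over $R$. Source and target have the same rank, by the count of
zeros and poles. So the determinant of $(\alpha,\beta)$ is a unit.
\end{proof}

For two adjacent letters $\p\p$ anywhere in a string, define $U$ and $T=q-U$
on functions of the fixed points by (\ref{DL}). Here $x_i,x_{i+1}$ are the
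weights of the two subquotients, and $s_i$ exchanges them. If they belong to
the same $e_j$, so that $x_{i+1}=qx_i$, the value of $Uf$ is zero.

Lemma~\ref{one}, applied to the second $\p$ and then to the first, decomposes
$K(\cdots\p\p[a]\cdots)$ into the images of $\alpha_2\alpha_1$,
$\alpha_2\beta_1$, $\beta_2\alpha_1$ and $\beta_2\beta_1$. The subscript
records which $\p$ is involved. The sources of these maps have $[a-2]$,
$[a-1]\p$, $[a-1]\p$ and $[a]\p\p$ respectively in place of $\p\p[a]$.

\begin{lem}\label{two}
We have
\[
T\alpha_2\alpha_1=q\,\alpha_2\alpha_1,\qquad
T\alpha_2\beta_1=\beta_2\alpha_1+(q-1)\alpha_2\beta_1,\qquad
T\beta_2\beta_1=\beta_2\beta_1T .
\]
\end{lem}

\begin{proof}
Work over a fixed point for the string with $[a-2]$, and let $\phi$ be the
function belonging to that letter. The fixed points for $\p\p[a]$ are the pairs
$(x_1,x_2)$, where $x_1$ is a zero of $\phi$ and $x_2$ is a zero of
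$\phi'=\phi\cdot(z-qx_1)/(z-x_1)$. Those for $[a]\p\p$ are the pairs
$(y_1,y_2)$, where $y_2$ is a pole of $\phi$ and $y_1$ is a pole of
$\phi''=\phi\cdot(z-y_2)/(z-q^{-1}y_2)$. In the latter case the two
subquotients have weights $q^{-1}y_1$ and $q^{-1}y_2$.

The first relation holds because $\alpha_2\alpha_1f$ does not depend on
$x_1,x_2$. Next, summing over the poles of $\phi$,
\[
\alpha_2\beta_1g=\sum_y\frac{c_yg(y)}{x_1-y},\qquad
\beta_2\alpha_1g=\sum_y\frac{c_yg(y)\,(qx_1-y)}{(x_1-y)(x_2-y)} .
\]
If $y=qx_1$ then $y$ is not a pole of $\phi'$. But it is not a zero of $\phi'$
either, so the term shown for it is zero, as it should be. The second relation
now follows from
\[
U\,\frac1{x_1-y}=\frac{x_2-qx_1}{(x_1-y)(x_2-y)} .
\]

In the same way $\beta_2\beta_1h=\sum_{y_1,y_2}\omega\,h\,\kappa$, where
\[
\omega=c_{y_2}\Res_{z=y_1}\phi'',\qquad
\kappa=\frac{qx_1-y_2}{(x_1-y_1)(x_1-y_2)(x_2-y_2)} .
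\]
The denominator is never zero, and the unwanted terms with $y_2=qx_1$ vanish.

The operator $U^y$, acting in the variables $y$, is selfadjoint for the weights
$\omega$. Indeed the product of $\omega$ with $(y_2-qy_1)/(y_2-y_1)$ is zero if
$y_2=qy_1$, and otherwise it is the symmetric expression $qc_{y_1}c_{y_2}$. So
it suffices to prove that $U^x\kappa=U^y\kappa$.

If $x_2\neq y_1$ we can write $\kappa=(qx_1-y_2)(x_2-y_1)/\prod_{i,j}(x_i-y_j)$.
The denominator is symmetric in both pairs of variables, and expanding the
numerator gives
\[
U^x\kappa=-\frac{(x_2-qx_1)(y_2-qy_1)}{\prod_{i,j}(x_i-y_j)}=U^y\kappa .
\]
If $x_2=y_1$, this element is both a zero of $\phi'$ and a pole of $\phi''$.
That forces $x_2=qx_1$ and $y_2=qy_1$, and then both sides are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(i)]
Start with $\p^n[\lambda_1]\cdots[\lambda_\ell]$, and apply Lemma~\ref{one}
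repeatedly to the last $\p$. Either it is absorbed into the next letter
($\alpha$), or it passes that letter ($\beta$). It cannot pass all $\ell$
letters, since it would then be a torsion subsheaf of $E$. Let
$\Phi_j=\beta\cdots\beta\alpha$, with $j-1$ factors $\beta$, be the map
corresponding to absorption into $[\lambda_j]$. We obtain an isomorphism
\begin{equation}\label{res}
(\Phi_j)_j:\ \bigoplus_{j=1}^\ell M_{n-1}(\lambda-\epsilon_j)\to M_n(\lambda).
\end{equation}
Hence
$f\otimes v_{j_1}\otimes\dots\otimes v_{j_n}\mapsto\Phi_{j_n}\cdots\Phi_{j_1}f$
is a graded isomorphism from $M\otimes V^{\otimes n}$ to
$\bigoplus_\lambda M_n(\lambda)$.

Each of $\alpha$, $\beta$ and $U$ is attached to a pair of adjacent letters. It
changes or forgets only the sheaf between them, and its coefficients depend
only on that sheaf and its two neighbours. So operators attached to disjoint
pairs commute. In particular (\ref{res}) is an isomorphism of
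$H_{n-1}$-modules. It follows that $X_1=\mathsf K\otimes1$, where $\mathsf K$ is
the action of $X_1$ for $n=1$. It also follows that we need only compute
$T_{n-1}\Phi_b\Phi_a$.

Put $j=\min(a,b)$. By the same commutation, we can reorder $\Phi_b\Phi_a$ so
that both letters $\p$ are dealt with at $[\lambda_1]$, then both at
$[\lambda_2]$, and so on. This gives
\[
\Phi_b\Phi_a=(\beta_2\beta_1)^{j-1}\,\Gamma\,\Psi,\qquad
\Gamma=\begin{cases}
\alpha_2\alpha_1&a=b,\\ \alpha_2\beta_1&a>b,\\ \beta_2\alpha_1&a<b.
\end{cases}
\]
Here $\Psi$ carries the surviving $\p$, if there is one, on to position
$\max(a,b)$. It is unchanged when $a$ and $b$ are exchanged. By
Lemma~\ref{two}, $T$ commutes past $(\beta_2\beta_1)^{j-1}$, and then acts as
in (\ref{R}) if $a\geq b$. The case $a<b$ follows from the quadratic relation.
\end{proof}

\section{On the representation $\rho'$}\label{prime}

In this section we use the notation of \cite{MR}. Thus the blob algebra has
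generators $e,U_1,\dots,U_{n-1}$ with $e^2=\delta_ee$, and we make the
hypotheses $[2]\neq0$, $\delta_e\neq0$ of that paper. The standard modules
$\Delta_n(\nu)$, for $\nu=-n,-n+2,\dots,n$, have dimension
$\binom n{(n+\nu)/2}$. Localisation $F$ is multiplication by $U_{n-1}/[2]$. The
value of the remaining parameter will play no part.

Pair the tensor factors $n+1-i$ and $n+i$ of $\rho'$, so that it becomes
$W^{\otimes n}$ with $\dim W=4$. From the matrices in \cite[\S2]{MR} we read
off three facts.
\begin{itemize}
\item $U_i$ acts on factors $i,i+1$ by a map of rank one, whose image is
spanned by a nondegenerate tensor $u\in W\otimes W$.
\item $e$ acts on the first factor, with two-dimensional eigenspaces $W_\pm$.
\item The matrices are symmetric, so $\rho'$ is selfdual.
\end{itemize}

\begin{pr}
The module $\rho'$ is full tilting, and in particular faithful.
\end{pr}

\begin{proof}
Let $\mathsf T$ be the tensor algebra of $W$, and let $C=C^\pm$ be the graded
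right $\mathsf T$-module $\mathsf T/(W_\mp\mathsf T+\mathsf Tu\mathsf T)$. Label
the eigenspaces so that $C_j^\pm$ is dual to
$\Hom(W^{\otimes j},\nabla_j(\pm j))$. For $j\geq1$ there is an exact sequence
\[
C_{j-1}\to C_j\otimes W\to C_{j+1}\to0,
\]
in which the first map is $c\mapsto c\cdot u$. We claim that this map is
injective.

For $0\neq c\in C_j$ let $\rk c$ be the rank of $W\to C_{j+1}$, $w\mapsto cw$.
As $u$ is nondegenerate, this is also the rank of the tensor $c\cdot u$. For
$j=0$ it is $2$. For $j\geq1$, a relation $cw=0$ with $w\neq0$ means that
$c\otimes w=c'\cdot u$ for some $c'\in C_{j-1}$, and then $\rk c'=1$. By
induction this cannot happen. So $\rk c=4$, and the claim follows.

Put $v(\pm j)=\dim C_j^\pm$. Then $v(0)=1$, $v(\pm1)=2$ and
$v(\nu+1)+v(\nu-1)=4v(\nu)$ for all $\nu$. Hence
$\sum_\nu v(\nu)\dim\Delta_n(\nu)=4^n$.

We have $F(W^{\otimes n})\cong W^{\otimes(n-2)}$. The left adjoint of $F$ takes
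standard modules to standard modules \cite[\S4]{MR}. Dually,
$\Hom(N,\nabla_n(\nu))=\Hom(FN,\nabla_{n-2}(\nu))$ for $|\nu|<n$. Therefore
$\dim\Hom(W^{\otimes n},\nabla_n(\nu))=v(\nu)$ for all weights $\nu$.

For any module $N$, the $\nu$th section of the filtration of $N$ by the
heredity ideals is a quotient of a sum of $\dim\Hom(N,\nabla_n(\nu))$ copies of
$\Delta_n(\nu)$. For $N=W^{\otimes n}$ the dimension count shows that all these
quotient maps are isomorphisms. So $\rho'$ has a standard filtration, and by
selfduality it is tilting.

The basis vectors $11\cdots1$ and $22\cdots2$ span permutation summands of
$\rho'$. Both are killed by the $U_i$, and $e$ acts on them by $0$ and
$\delta_e$ respectively. So $T_n(n)$ and $T_n(-n)$ are summands. Finally
$FT_n(\nu)=T_{n-2}(\nu)$ for $|\nu|<n$, while $FT_n(\pm n)=0$ \cite[A4]{Do}.
By induction on $n$, all the other $T_n(\nu)$ are summands as well.
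\end{proof}

\section{Discussion}\label{disc}

When $V$ has rank $\ell$, the boundary space cannot in general be finite
dimensional. Take $\ell=2$, in the doubly critical case in characteristic zero.
The multiplicities found in \cite{HMP} show that the number of indecomposable
tilting modules containing $\Delta(\mu)$ grows linearly with $|\mu_1-\mu_2|$. A
full tilting module therefore has dimension at least of order $\sqrt n\,2^n$.
The representations $\rho$ and $\rho'$ avoid a boundary space by using sites of
dimension $4$. We do not know whether sites of some larger finite dimension can
do the same for $\ell\geq3$.

Theorem~\ref{thm} gives a Ringel dual of $b_n^k$ in every level, namely the
endomorphism algebra of $\bigoplus_{\lambda=\lambda^+\in\Lambda_n}M_n(\lambda)$.
Part (iii) gives the dimensions of its standard modules. We have not found a
presentation of this algebra. Since $M$ is built from the spaces which carry the
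$\mathfrak{sl}_\ell$-action of \cite{FK}, the correspondences used there seem a
natural place to start.

\end{document}
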